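\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{\bf Laminar Euler flows in the plane and the optimal lower bound in the Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a bounded steady flow of an ideal incompressible fluid in $\R^2$ is a shear flow if and only if it is tangent to a trivial foliation of the plane. Stagnation points are allowed. In particular, the condition $\inf|v|>0$ in the Liouville theorem of Hamel and Nadirashvili can be replaced by $|v(x)|\ge h(|x|)$, where $h$ is any positive nonincreasing function with $\int^\infty h=\infty$. For every such function with $\int^\infty h<\infty$, we construct a counterexample. The proof of rigidity rests on counting the contacts between the given flow and a family of shear flows having the same Bernoulli function.
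\end{abstract}

\section{Introduction and main results}

We study the steady incompressible Euler equations
\begin{equation}\label{euler}
v\cdot\nabla v+\nabla p=0,\qquad \dv v=0\qquad\text{in }\R^2 .
\end{equation}
By a flow we mean a solution with $v$ and $p$ of class $C^1$. We write $(x_1,x_2)^\perp=(-x_2,x_1)$, and $D_r$ is the open disc of radius $r$ centred at the origin. Every flow has a stream function $u$, defined by $v=\nabla^\perp u$. A shear flow is a flow of the form $v(x)=V(x\cdot e^\perp)\,e$, where $e$ is a unit vector.

Hamel and Nadirashvili \cite{HN19} proved that a bounded $C^2$ flow with $\inf_{\R^2}|v|>0$ is a shear flow. De Regibus and Ruiz \cite{DR} then showed that the pointwise condition $|v|>0$ is not sufficient. The aim of this paper is to find exactly what should replace the lower bound.

We say that a flow is \emph{laminar} if there is $w\in C^1(\R^2)$ such that
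\begin{equation}\label{laminar}
\nabla w\neq0\ \text{ and }\ v\cdot\nabla w=0\ \text{ in }\R^2,\qquad\text{and every level set of $w$ is connected.}
\end{equation}
No bound on $w$ or on the shape of its level curves is required, and $v$ may vanish or change orientation from one level curve to another. Every shear flow is laminar, with $w(x)=x\cdot e^\perp$. Our main result is the converse.

\begin{theo}\label{th1}
Let $v$ be a flow which is bounded or, more generally, satisfies
\begin{equation}\label{energy}
\sup_{R\ge1}\ \frac1{R^2}\int_{D_R}|v|^2<\infty .
\end{equation}
Then $v$ is a shear flow if and only if it is laminar.
\end{theo}

\begin{cor}\label{cor1}
Let $v$ be a flow satisfying \eqref{energy} and having no stagnation point. Then $v$ is a shear flow if and only if all level sets of its stream function are connected. This is the case if
\begin{equation}\label{div}
\int_1^\infty\Big(\min_{|x|=r}|v(x)|\Big)\,dr=\infty .
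\end{equation}
\end{cor}

The speed may thus decay like $1/|x|$, or like $1/(|x|\ln|x|)$. The next result shows that \eqref{div} cannot be weakened.

\begin{theo}\label{th2}
Let $h:[0,\infty)\to(0,\infty)$ be nonincreasing, with $\int_0^\infty h<\infty$. There is a bounded $C^\infty$ flow which is not a shear flow and satisfies $|v(x)|\ge h(|x|)$ for all $x\in\R^2$.
\end{theo}

Consequently, for $h$ positive and nonincreasing, the bound $|v(x)|\ge h(|x|)$ forces bounded flows to be shear flows if and only if $\int_0^\infty h=\infty$.

Let us compare these statements with earlier work. Gui, Xie and Xu \cite{GXX} proved that a sufficiently regular bounded flow is a shear flow if its direction omits a point of the circle. Gui, Li, Xie and Xu \cite{GLXX} obtained the same conclusion for flows without stagnation points such that $\nabla p\in L^q(\R^2)$ for some $q\in[1,2]$. They deduced the theorem of \cite{HN19} for $H^1_{\rm loc}$ flows, still under two-sided positive bounds on $|v|$; we do not treat this lower regularity. Conditions \eqref{laminar} and \eqref{div} give no a priori restriction on the directions of $v$ or on the integrability of $\nabla p$.

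Topological characterizations of shear flows are known in periodic channels, by Drivas and Nualart \cite{DN} and Gui, Xie and Xu \cite{GXX2}, and in the infinite strip, by Gui, Wang, Xu and Yang \cite{GWXY}; see also \cite{HN17}. In these domains the walls prescribe the direction of the flow and the cross sections are bounded. Theorem~\ref{th1} is a counterpart of these results in the whole plane, where neither feature is available.

The example of \cite{DR} also shows that solutions of semilinear equations without critical points need not be one-dimensional. The only obstruction turns out to be topological.

\begin{cor}\label{cor2}
Let $f$ be continuous and let $u\in C^2(\R^2)$ solve $\Delta u=f(u)$, with $\nabla u$ bounded and nowhere zero. Then $u$ is one-dimensional if and only if its level sets are connected.
\end{cor}

\begin{rem}
Some growth condition is needed in Theorem~\ref{th1}, and linear growth is already too much. The flow $v=(-1,x_1)$, $p=x_2$, with stream function $x_2+x_1^2/2$, is laminar and satisfies $|v|\ge1$, but its streamlines are parabolas. We do not claim that \eqref{energy} is optimal. Whether it can be replaced by $|v(x)|=o(|x|)$ is left open.
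\end{rem}

\section{Proof of Theorem~\ref{th1}}\label{sec2}

\subsection{Outline and notation}

We compare $v$ with shear flows having the same Bernoulli function, constant pressure $\lambda$ and arbitrary direction. Each comparison is encoded in a function $\Psi$, whose critical points are all saddles. If $p$ is not constant, there are infinitely many of them. The laminar structure then forces $\Psi$ to oscillate many times on large circles; this is Proposition~\ref{many}, proved in Section~\ref{sec3}. On the other hand, a formula of Crofton type bounds the mean number of these oscillations.

Several ingredients come from earlier work. The equation for the flow angle appears in \cite{Farina,HN19}. Its link with the pressure and the use of the coarea formula along isobars are taken from \cite{GXX,GLXX}, and logarithmic cut-offs are used as in \cite{BCN}. Studying contacts with a family of model solutions is a classical index method, see Mira \cite{Mira}. The tilting argument in Lemma~\ref{unbounded} is modelled on Bernstein's theorem on saddle graphs, see \cite{Hopf}.

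If $p$ is constant, then $v\cdot\nabla v=0$. The trajectories through points where $v\ne0$ are then entire straight lines. They cannot cross, so they are parallel, and $v$ is a shear flow. In Sections~\ref{sec2} and~\ref{sec3}, we therefore assume \eqref{laminar} and \eqref{energy}, \emph{we suppose that $p$ is not constant}, and we look for a contradiction.

Set $\rho=|v|$, $I=w(\R^2)$ and $\Gamma_t=\{w=t\}$. Since $w$ has no local extremum, $I$ is an open interval and each $\Gamma_t$, $t\in I$, is a properly embedded $C^1$ line. By \eqref{euler}, $\nabla(p+\rho^2/2)=(\Delta u)\nabla u$, and $\nabla u$ is parallel to $\nabla w$. Hence $u$ and $p+\rho^2/2$ are constant on each $\Gamma_t$. They are thus $C^1$ functions of $w$, and there are continuous functions $B$ and $\sigma\ge0$ on $I$ such that
\begin{equation}\label{bern}
p+\frac{\rho^2}2=B(w),\qquad \rho=\sigma(w)\,|\nabla w| .
\end{equation}
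For $\alpha\in\R$, let $n_\alpha=(\cos\alpha,\sin\alpha)$. Write $\nabla w=|\nabla w|\,n_\phi$, with $\phi$ continuous in $\R^2$. In the open set $\{\rho>0\}$ we have $v=\pm\rho\,n_\phi^\perp$. So $\phi$ is $C^1$ there, and $v_1\nabla v_2-v_2\nabla v_1=\rho^2\nabla\phi$. The equations \eqref{euler} then give
\begin{equation}\label{conj}
\nabla p=-\rho^2\nabla^\perp\phi\ \text{ in }\{\rho>0\},\qquad \nabla p=0\ \text{ in }\{\rho=0\}.
\end{equation}

We call $\lambda\in\R$ \emph{regular} if $\nabla p\ne0$ on $\{p=\lambda\}$. Since $\Delta p=2\det\nabla v$ is continuous, $p\in W^{2,q}_{\rm loc}$ for all $q<\infty$. The critical values of a function in $W^{2,q}_{\rm loc}(\R^2)$ with $q>2$ form a null set \cite{dP}. Hence almost every $\lambda$ is regular. (For $C^2$ flows this is the usual Sard theorem.)

\subsection{Preliminary lemmas}

\begin{lem}\label{basic}
{\rm(i)} There are $\chi_k\in C^1_c(\R^2)$ with $\chi_k=1$ in $D_k$ and $\int\rho^2|\nabla\chi_k|^2\to0$ as $k\to\infty$.

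{\rm(ii)} There are radii $r_j\in[2^j,2^{j+1}]$ such that $\sup_j\int_0^{2\pi}\rho(r_jn_\theta)\,d\theta<\infty$.

{\rm(iii)} There is $C$ such that $\big|\int_{w(0)}^{w(x)}\sigma\big|\le C(1+|x|)$ for all $x\in\R^2$.
\end{lem}

\begin{proof}
For (i), take $\chi_k$ supported in $D_{k^2}$ with $|\nabla\chi_k|\le 2/(|x|\ln k)$. By \eqref{energy} and a dyadic decomposition, the integral is $O(1/\ln k)$. Property (ii) follows from \eqref{energy} and the Cauchy--Schwarz inequality.

The function $K(x)=\int_{w(0)}^{w(x)}\sigma$ satisfies $|\nabla K|=\rho$, so its oscillation on $\partial D_{r_j}$ is $O(r_j)$. Since $w$ has no local extremum, $w(\overline{D_r})=w(\partial D_r)$, and therefore $K(\overline{D_r})=K(\partial D_r)$. As $K(0)=0$, this gives (iii).
\end{proof}

The following lemma is a version of Modica's estimate \cite{Modica}.

\begin{lem}\label{modica}
There holds $p\ge\inf_IB$ in $\R^2$.
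\end{lem}

\begin{proof}
Let $\lambda<\inf_IB$ and $q=(\lambda-p)^+$. By \eqref{bern}, $\rho^2>2q$ on the support of $q$. By \eqref{conj}, $\dv(\rho^{-2}\nabla p)=0$ weakly in $\{\rho>0\}$. Testing with $q\chi_k^2$ gives
$$\int\chi_k^2\,\rho^{-2}|\nabla q|^2\le4\int q^2\rho^{-2}|\nabla\chi_k|^2\le\int\rho^2|\nabla\chi_k|^2\longrightarrow0 .$$
Thus $q$ is constant. Since $p$ is not constant, $q=0$.
\end{proof}

Fix $x_0$ with $\nabla p(x_0)\neq0$, and set $t_0=w(x_0)$. Then $\rho(x_0)>0$, so $B(t_0)>p(x_0)$. Also $p(x_0)>\inf p$, so Lemma~\ref{modica} gives $t_*\in I$ with $B(t_*)<p(x_0)$. Replacing $w$ by $-w$ if necessary, we assume $t_*<t_0$. Choose a closed segment $\Sigma$ through $x_0$, parallel to $\nabla p(x_0)$, so short that
\begin{equation}\label{segment}
B(t_*)<\min_\Sigma p<\max_\Sigma p<\min_\Sigma B(w).
\end{equation}
Let $\lambda^*=\inf\{B(t);\ t\in I,\ t\ge t_0\}\ge-\infty$. Fix a compact interval $L\subset p(\Sigma)$ of positive length, with $\lambda^*\notin L$.

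For $\lambda<B(t_0)$, let $J_\lambda=(a_\lambda,b_\lambda)$ be the component of $\{t\in I;\ B(t)>\lambda\}$ containing $t_0$, and let $S_\lambda=w^{-1}(J_\lambda)$. For $t\in J_\lambda$ and $x\in S_\lambda$, define
$$m_\lambda(t)=\sqrt{2(B(t)-\lambda)},\qquad d_\lambda(t)=\int_{t_0}^t\frac{\sigma}{m_\lambda},\qquad \Psi_{\lambda,\alpha}(x)=d_\lambda(w(x))-x\cdot n_\alpha .$$
Note that $\Psi_{\lambda,\alpha}$ would be constant for a shear flow with pressure $\lambda$ and $\phi=\alpha$.

For $\lambda\in L$, \eqref{segment} gives $\Sigma\subset S_\lambda$, $a_\lambda\in I$ and $B(a_\lambda)=\lambda$. One of the following two cases occurs.
\begin{itemize}
\item[] \emph{Case I: $\max L<\lambda^*$.} For all $\lambda\in L$ we have $b_\lambda=\sup I$, and $m_\lambda\ge m_*>0$ on $[t_0,b_\lambda)$ with $m_*$ independent of $\lambda$. We set $\Gamma_{b_\lambda}=\emptyset$.
\item[] \emph{Case II: $\min L>\lambda^*$.} For all $\lambda\in L$ we have $b_\lambda\in I$ and $B(b_\lambda)=\lambda$.
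\end{itemize}
In both cases $\overline{S_\lambda}=S_\lambda\cup\Gamma_{a_\lambda}\cup\Gamma_{b_\lambda}$ is a surface with boundary. H\"older's inequality and Lemma~\ref{basic}(iii) give a constant $C$, independent of $\lambda$, such that
\begin{equation}\label{holder}
d_\lambda(w(x))^3\le C(1+|x|)^2\int_{t_0}^{w(x)}\frac{\sigma}{m_\lambda^3}\qquad\text{if }x\in S_\lambda\text{ and }w(x)\ge t_0 .
\end{equation}

\begin{lem}\label{saddle}
Let $\lambda<B(t_0)$ be regular and let $\alpha\in\R$. The critical points of $\Psi_{\lambda,\alpha}$ in $S_\lambda$ are the points where $p=\lambda$ and $n_\phi=n_\alpha$. Near each of them $\Psi_{\lambda,\alpha}$ is $C^2$, and its Hessian has negative determinant. In particular, $\Psi_{\lambda,\alpha}$ has no local extremum in $S_\lambda$.
\end{lem}

\begin{proof}
By \eqref{bern}, $m_\lambda(w)^2=\rho^2+2(p-\lambda)$ and
$$\nabla\Psi_{\lambda,\alpha}=\frac{\rho}{\sqrt{\rho^2+2(p-\lambda)}}\;n_\phi-n_\alpha .$$
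This identifies the critical points. They lie in $\{\rho>0\}$, where the right-hand side is $C^1$. At such a point, the components of $\nabla\Psi_{\lambda,\alpha}$ along $n_\alpha$ and $n_\alpha^\perp$ have gradients $-\rho^{-2}\nabla p=\nabla^\perp\phi$ and $\nabla\phi$ respectively. The Hessian determinant is therefore $-|\nabla\phi|^2=-\rho^{-4}|\nabla p|^2<0$.
\end{proof}

\begin{lem}\label{admissible}
Almost every $\lambda\in L$ is regular and has the following properties, for every $\alpha\in\R$.

{\rm(i)} The function $d_\lambda$ extends continuously to $\overline{J_\lambda}\cap I$, so that $\Psi_{\lambda,\alpha}$ is continuous on $\overline{S_\lambda}$.

{\rm(ii)} Relative to $\overline{S_\lambda}$, the function $\Psi_{\lambda,\alpha}$ has no local maximum on $\Gamma_{a_\lambda}$ and no local minimum on $\Gamma_{b_\lambda}$.

{\rm(iii)} The function $\Psi_{\lambda,\alpha}$ has infinitely many critical points in $S_\lambda$.
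\end{lem}

Such values of $\lambda$ will be called \emph{admissible}.

\begin{proof}
By Fubini's theorem, $\sigma|B-\lambda|^{-1/2}\in L^1_{\rm loc}(I)$ for almost every $\lambda$. This gives (i).

Let $\lambda$ also be regular. If $\sigma(a_\lambda)=0$, then on $\Gamma_{a_\lambda}$ we would have $\rho=0$, $p=\lambda$ and $\nabla p=0$, which is excluded. Hence $d_\lambda'(t)\to+\infty$ as $t\downarrow a_\lambda$. So $\Psi_{\lambda,\alpha}$ increases when one leaves $\Gamma_{a_\lambda}$ in the direction of $\nabla w$. The argument for $\Gamma_{b_\lambda}$ is the same, and (ii) follows.

For regular $\lambda$, set $e_k(\lambda)=\int_{\{p=\lambda\}}|\nabla\chi_k|^2|\nabla\phi|^{-1}ds$. The coarea formula and \eqref{conj} give
$$\int_\R e_k(\lambda)\,d\lambda\le\int\rho^2|\nabla\chi_k|^2\longrightarrow0 .$$
Hence $\liminf_ke_k(\lambda)=0$ for almost every $\lambda$. For such a $\lambda\in L$, let $\Lambda$ be a component of $\{p=\lambda\}$ meeting $\Sigma$. On $\Lambda$ we have $\rho>0$, thus $B(w)>\lambda$, and $\Lambda\subset S_\lambda$ by connectedness.

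By \eqref{conj}, $\nabla\phi$ is nonzero and tangent to $\Lambda$, so $\phi$ is strictly monotone along $\Lambda$. In particular $\Lambda$ is not a closed curve, and it is unbounded. For large $k$,
$$1\le\Big(\int_\Lambda|\nabla\chi_k|\,ds\Big)^2\le e_k(\lambda)\int_\Lambda|\nabla\phi|\,ds .$$
Therefore $\int_\Lambda|\nabla\phi|\,ds=\infty$, and $\phi(\Lambda)$ is an unbounded interval. It contains infinitely many numbers congruent to $\alpha$ modulo $2\pi$. Lemma~\ref{saddle} now gives (iii).
\end{proof}

\subsection{End of the proof of Theorem~\ref{th1}}

For $\lambda\in L$, $\alpha,c\in\R$ and $r>0$, set
$$Z(\lambda,\alpha,c,r)=\#\big\{x\in S_\lambda\cap\partial D_r;\ \Psi_{\lambda,\alpha}(x)=c\big\}\in[0,\infty].$$
This is a Lebesgue measurable function of $(\lambda,\alpha)$, since it counts the points in the fibres of a Borel set. The proof of the following lower bound is postponed to Section~\ref{sec3}.

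\begin{pro}\label{many}
For every admissible $\lambda$ and every $\alpha$,
$$\lim_{c\to+\infty}\ \liminf_{r\to\infty}Z(\lambda,\alpha,c,r)=\infty .$$
\end{pro}

We now establish an upper bound. Choose $A>0$ and a set $L'\subset L$ of positive measure, consisting of admissible values, such that for all $\lambda\in L'$ we have $d_\lambda\ge-A$ and, in Case II, $d_\lambda\le A$.

\begin{pro}\label{crofton}
There is a constant $C$ such that, for all $c\in\R$ and all $r\ge4(A+|c|)+1$,
$$\int_{L'}\int_0^{2\pi}Z(\lambda,\alpha,c,r)\,d\alpha\,d\lambda\le C\Big(1+\int_0^{2\pi}\rho(rn_\theta)\,d\theta\Big).$$
\end{pro}

\begin{proof}
When $x=rn_\theta\in S_\lambda$, set $g_\lambda(\theta)=\big(d_\lambda(w(x))-c\big)/r$. Then $|\partial_\theta g_\lambda|\le\rho/m_\lambda(w)$, and the equation $\Psi_{\lambda,\alpha}(x)=c$ reads $\cos(\theta-\alpha)=g_\lambda(\theta)$.

For each $\alpha$, at most two solutions have $|g_\lambda|=1$. The others satisfy $\alpha\equiv\theta\pm\arccos g_\lambda(\theta)$ modulo $2\pi$. The one-dimensional area formula yields
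$$\int_0^{2\pi}Z\,d\alpha\le8\pi+2\int_{\{\theta;\ x\in S_\lambda,\ |g_\lambda|<1\}}\frac{\rho}{m_\lambda(w)\sqrt{1-g_\lambda^2}}\,d\theta .$$
It is thus enough to fix $\theta$, to put $t=w(rn_\theta)$, and to bound
\begin{equation}\label{inner}
\int_{\{\lambda\in L';\ t\in J_\lambda,\ |g_\lambda|<1\}}\frac{d\lambda}{m_\lambda(t)\sqrt{1-g_\lambda^2}}
\end{equation}
independently of $\theta$, $c$ and $r$.

The part where $|g_\lambda|\le1/2$ is at most $\int_L|B(t)-\lambda|^{-1/2}d\lambda$, which is bounded uniformly in $t$. Moreover $g_\lambda\ge-1/4$ for $\lambda\in L'$, so only the part where $1/2<g_\lambda<1$ remains. There, $d_\lambda(t)>r/4+A$. If this part is nonempty, we are therefore in Case I, and $t>t_0$. Then $m_\lambda(t)\ge m_*$, and $\lambda\mapsto g_\lambda$ is $C^1$ and nondecreasing on $L$. Wherever $g_\lambda>1/2$, \eqref{holder} gives
$$\partial_\lambda g_\lambda=\frac1r\int_{t_0}^t\frac\sigma{m_\lambda^3}\ge\frac{(r/4)^3}{Cr(1+r)^2}\ge\kappa ,$$
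where $\kappa>0$ is independent of $\theta$, $c$ and $r$. The remaining part of \eqref{inner} is thus at most $(m_*\kappa)^{-1}\int_{1/2}^1(1-g^2)^{-1/2}dg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $Z_c(\lambda,\alpha)=\liminf_{j}Z(\lambda,\alpha,c,r_j)$, with the radii $r_j$ of Lemma~\ref{basic}(ii). By Proposition~\ref{crofton} and Fatou's lemma, the integral of $Z_c$ over $L'\times(0,2\pi)$ is bounded independently of $c$. By Proposition~\ref{many}, $Z_c\to\infty$ everywhere on this set as $c\to+\infty$. A second application of Fatou's lemma gives a contradiction. Hence $p$ is constant, and $v$ is a shear flow.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
Let $v$ have no stagnation point. If the level sets of $u$ are connected, then \eqref{laminar} holds with $w=u$. Conversely, if $v$ is a shear flow, then $u$ is a strictly monotone function of $x\cdot e^\perp$ and its level sets are lines.

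Assume now \eqref{div}, and let $\Phi_t$ be the flow map of the $C^1$ vector field $\nabla u/|\nabla u|^2$. Along a trajectory $du/dt=1$, and the elapsed time equals $\int|v|\,ds$. By \eqref{div}, no trajectory escapes to infinity in finite time, so $\Phi_t$ is defined for all $t$. For each $c\in\R$, the continuous map $x\mapsto\Phi_{c-u(x)}(x)$ sends $\R^2$ onto $\{u=c\}$, which is therefore connected.

Corollary~\ref{cor2} follows by taking $v=\nabla^\perp u$ and $p=\int_0^uf-|\nabla u|^2/2$.
\end{proof}

\section{Proof of Proposition~\ref{many}}\label{sec3}

Fix an admissible $\lambda$ and an angle $\alpha$. We drop them from the notation, writing $\Psi$, $S$, $d$, $m$, $a$, $b$ and $n$. A \emph{tract} at level $c$ is a connected component of $\{x\in\overline S;\ \Psi(x)>c\}$. Tracts are relatively open in $\overline S$ and path connected. If two tracts meet, the one with the higher level is contained in the other. A tract is \emph{free} if it does not meet $\Gamma_b$, and \emph{interior} if its closure lies in $S$.

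We shall use twice that the bounded domain enclosed by a Jordan curve in $\overline S$ is contained in $S$. This holds because $w$ has no local extremum.

\subsection{Existence of many disjoint tracts}

Let $z\in S$ be a critical point of $\Psi$, and let $c=\Psi(z)$. By Lemma~\ref{saddle}, there are two short orthogonal segments in $S$, centred at $z$, such that, except at $z$, we have $\Psi>c$ on the first and $\Psi<c$ on the second. We call the two components of the first segment minus $z$ the \emph{ascending arms} of $z$.

\begin{lem}\label{noloop}
The ascending arms of $z$ cannot be joined by a path in $\big(\{\Psi\ge c\}\cup\Gamma_b\big)\setminus\{z\}$.
\end{lem}

\begin{proof}
Otherwise, we extract from the path a simple arc meeting the first segment only at its endpoints, one on each arm. Together with a piece of that segment, this arc forms a Jordan curve in $\{\Psi\ge c\}\cup\Gamma_b$, which coincides with the segment near $z$. The enclosed domain $\Omega\subset S$ contains points of the second segment. Hence $\min_{\overline\Omega}\Psi<c$.

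By Lemma~\ref{saddle}, this minimum is attained at a point $y\in\partial\Omega$. Since $\Psi<c$ near $y$, the curve $\partial\Omega$ coincides with $\Gamma_b$ near $y$. So $\overline\Omega$ is a neighbourhood of $y$ in $\overline S$, which contradicts Lemma~\ref{admissible}(ii).
\end{proof}

\begin{lem}\label{free}
For every $N$, there are $N$ pairwise disjoint free tracts.
\end{lem}

\begin{proof}
For a critical point $z$, let $P(z)$ and $P'(z)$ be the tracts at level $\Psi(z)$ containing its ascending arms. By Lemma~\ref{noloop} and the connectedness of $\Gamma_b$, they are distinct and at least one of them, say $P(z)$, is free.

There are infinitely many critical points. By Ramsey's theorem, there is an infinite sequence of distinct critical points $z_j$ such that the tracts $P(z_j)$ are either pairwise disjoint or pairwise intersecting. In the first case we are done. In the second case, we may assume that the levels $c_j=\Psi(z_j)$ are either all equal or all different.

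If the levels are equal, the tracts $P(z_j)$ coincide. Suppose that, for some $i\neq j$, the tracts $P'(z_i)$ and $P'(z_j)$ were equal or both met $\Gamma_b$. Then the arms of $z_i$ could be joined by a path passing through $z_j$, against Lemma~\ref{noloop}. Thus the tracts $P'(z_j)$ are pairwise disjoint, and all but at most one are free.

If the levels are different, take $N+1$ of the points and relabel them so that $c_0<\dots<c_N$. For $i<j$ we have $P(z_j)\subset P(z_i)$. As $z_j\in\overline{P(z_j)}$ and $\Psi(z_j)>c_i$, it follows that $z_j\in P(z_i)$, and hence that $P'(z_j)\subset P(z_i)$. So $P'(z_1),\dots,P'(z_N)$ lie in the free tract $P(z_0)$. They are pairwise disjoint, because $P(z_i)\cap P'(z_i)=\emptyset$.
\end{proof}

\begin{lem}\label{interior}
For every $N$, there are $N$ pairwise disjoint interior tracts.
\end{lem}

\begin{proof}
Two disjoint tracts $P_1$ and $P_2$ cannot both contain points of $\Gamma_a$ tending to the same end of this line. Otherwise there would be points $y_1,y_2,y_3,y_4$, in this order on $\Gamma_a$, with $y_1,y_3\in P_1$ and $y_2,y_4\in P_2$. Join $y_1$ to $y_3$ in $P_1$, and $y_2$ to $y_4$ in $P_2$, by simple arcs lying in $S$ except for their endpoints. The first arc and a piece of $\Gamma_a$ enclose a domain $\Omega\subset S$. The second arc enters $\Omega$ at $y_2$ and ends outside $\overline\Omega$. It must then meet the first arc, which is impossible.

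By Lemma~\ref{free} applied with $N+2$, there are thus $N$ pairwise disjoint free tracts whose intersections with $\Gamma_a$ are bounded. Let $P$ be one of them, at level $c$. If $P\cap\Gamma_a=\emptyset$, set $c'=c$. Otherwise $\Psi$ attains its maximum $c'$ over $P\cap\Gamma_a$, and this is not a local maximum in $\overline S$, by Lemma~\ref{admissible}(ii). In both cases $\sup_P\Psi>c'$. So $P$ contains a tract at some level greater than $c'$, and the closure of this tract lies in $P\setminus\Gamma_a\subset S$.
\end{proof}

\subsection{Growth of $\Psi$ in interior tracts}

\begin{lem}\label{unbounded}
The function $\Psi$ is unbounded above in every interior tract.
\end{lem}

\begin{proof}
Assume that $\Psi$ is bounded in an interior tract $P$ at level $c$. We use the coordinates $y=x\cdot n$ and $s=x\cdot n^\perp$. Then $y-d(w)$ is bounded in $P$, and $\Psi=c$ on $\partial P$.

\emph{Step 1: reduction to a thin domain.} We construct a regular value $\mu\le\lambda$, a function $\widetilde\Psi$ differing from $\Psi_{\mu,\alpha}$ by a constant, and a nonempty domain $Q\subset P$, such that
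\begin{equation}\label{thin}
c<\widetilde\Psi\le C\ \text{ in }Q,\qquad\widetilde\Psi=c\ \text{ on }\partial Q,\qquad|y|\le C(1+|s|)\ \text{ in }Q .
\end{equation}
In Case II the function $d$ is bounded, and we take $\mu=\lambda$, $\widetilde\Psi=\Psi$ and $Q=P$.

In Case I, for $\mu<\lambda$ we have $S\subset S_\mu$, and we set
$$\delta(t)=\int_a^t\sigma\Big(\frac1{m}-\frac1{m_\mu}\Big)\ge0,\qquad\widetilde\Psi=\Psi-\delta(w).$$
By dominated convergence, $\delta\to0$ pointwise as $\mu\uparrow\lambda$. We can thus fix a regular $\mu<\lambda$ such that $\widetilde\Psi>c$ somewhere in $P$. Let $Q$ be a component of $\{x\in P;\ \widetilde\Psi>c\}$. Since $\widetilde\Psi\le\Psi$, the first two properties in \eqref{thin} hold. Moreover $\delta(w)\le\Psi-c$ is bounded in $Q$.

On $[t_0,b)$ we have $m\ge m_*$ and $m_\mu^2=m^2+2(\lambda-\mu)$. Hence $m^{-1}-m_\mu^{-1}\ge\kappa m^{-3}$ there, for some $\kappa>0$. By \eqref{holder}, $d(w)\le C(1+|x|)^{2/3}$ in $Q$. As $d$ is bounded below, $|y|\le C(1+|x|)^{2/3}$ in $Q$, which gives the last property in \eqref{thin}.

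\emph{Step 2: tilting.} For $\tau$ in the interval $s(Q)$, the section $\overline Q\cap\{s=\tau\}$ is compact. Let $M(\tau)>c$ be the maximum of $\widetilde\Psi$ on it; it is attained in $Q$. If $M$ were constant, $\widetilde\Psi$ would have a local maximum in $Q$, against Lemma~\ref{saddle}. So there are $s_1,s_2$ with $M(s_1)<M(s_2)$. We assume $s_1<s_2$; the other case is treated by changing the sign of $\eps$ below.

For small $\eps>0$, the function
$$F_\eps=\widetilde\Psi-(s-s_1)\sin\eps+y\,(1-\cos\eps)$$
differs from $\Psi_{\mu,\alpha+\eps}$ by a constant. Let $Q_1=Q\cap\{s>s_1\}$. By \eqref{thin}, for $\eps$ small enough,
$$F_\eps\le\widetilde\Psi+C\eps^2-\tfrac12(s-s_1)\sin\eps\qquad\text{in }\overline{Q_1},$$
with $C$ independent of $\eps$. Hence $F_\eps\to-\infty$ at infinity in $\overline{Q_1}$, and $F_\eps\le M(s_1)+C\eps^2$ on $\partial Q_1$. At a maximum point of $\widetilde\Psi$ on the section $\{s=s_2\}$, we have $F_\eps\to M(s_2)$ as $\eps\to0$. For small $\eps$, the function $F_\eps$ therefore attains its maximum inside $Q_1$. This again contradicts Lemma~\ref{saddle}.
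\end{proof}

\subsection{End of the proof of Proposition~\ref{many}}

Let $P_1,\dots,P_N$ be pairwise disjoint interior tracts, and let $c$ be any number greater than all their levels. By Lemma~\ref{unbounded}, each $P_i$ contains a tract $Q_i$ at level $c$. By the same lemma, $\Psi$ is unbounded in $Q_i$, so $Q_i$ is an unbounded connected set.

For all large $r$, the circle $\partial D_r$ meets each $Q_i$, and it also meets $\Gamma_a$. It thus contains a point of $\partial Q_i$. This point lies in $P_i\subset S$ and satisfies $\Psi=c$. Hence $Z(\lambda,\alpha,c,r)\ge N$ for all large $r$. Since $N$ is arbitrary, the proposition is proved.\qed

\section{Proof of Theorem~\ref{th2}}

Following \cite{DR}, we construct a monotone heteroclinic solution of a semilinear equation in a strip and extend it by odd reflection. The new point is to choose the nonlinearity, through its period function, so that both limit states are approached at a prescribed slow rate.

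\subsection{Choice of the nonlinearity}

After adding $(2+r)^{-1}\ln^{-2}(2+r)$ to $h$, we may assume that $h$ is larger than this function. Define
$$g(s)=\gamma\int_1^\infty\frac{\tau\,h(\tau)}{\tau^2+s^2}\,d\tau ,$$
with $\gamma>0$ chosen so that $\int_\R g=1$. The function $g$ is smooth, positive and even, and $g'<0$ in $(0,\infty)$. There are positive constants such that
$$c\,h(|s|)\le g(s)\le\frac C{1+|s|},\qquad|g^{(k)}(s)|\le\frac{C_k\,g(s)}{(1+|s|)^k}.$$
The lower bound is obtained, for $|s|\ge2$, by integrating over $(|s|/2,|s|)$.

The map $E_0(s)=1+\int_{-\infty}^sg$ is a diffeomorphism from $\R$ onto $(1,2)$. Define
$$G(E_0(s))=g(s)^2,\qquad G=0\ \text{ outside }(1,2).$$
As $|s|\to\infty$, we have $G^{(k)}(E_0(s))=O\big(g^2(|s|g)^{-k}\big)=O\big(s^{-2}\ln^{2k}|s|\big)$. Hence $G\in C^\infty(\R)$. Since $G'(E_0(s))=2g'(s)$, the zeros of $G'$ in $[1,2]$ are $1$, $3/2$ and $2$.

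For a small parameter $\eps>0$ and $0\le E\le3$, let
$$A(E)=\sqrt{2E}+\frac{\eps}{\sqrt2\,\pi}\int_0^E\frac{G'(e)}{\sqrt{E-e}}\,de .$$
The integral is a smooth function of $E$ which vanishes for $E\le1$. For small $\eps$, the function $A$ is thus increasing and has a smooth inverse $W$. We have $W(t)=t^2/2$ for $0\le t\le\sqrt2$, and $\|W-t^2/2\|_{C^3([0,A(3)])}\to0$ as $\eps\to0$. We extend $W$ to a smooth even function on $\R$; only its values on $[-A(2),A(2)]$ will matter.

Abel's identity $\int_{e'}^E(E-e)^{-1/2}(e-e')^{-1/2}de=\pi$ gives
$$T(E):=\int_0^{A(E)}\frac{dt}{\sqrt{2(E-W(t))}}=\int_0^E\frac{A'(e)\,de}{\sqrt{2(E-e)}}=\frac\pi2+\frac\eps2\,G'(E).$$
Integrating in $E$, we obtain
\begin{equation}\label{action}
2\int_0^{A(E)}\sqrt{2(E-W(t))}\,dt-\pi E=\eps\,G(E).
\end{equation}

Consider the positive solutions of $U''+W'(U)=0$ in $(0,\pi)$, with $U(0)=U(\pi)=0$, whose maximum is $A(E)$ for some $E\in[1,2]$. They correspond to the solutions of $T(E)=\pi/2$. So there are exactly three of them, denoted by $U_E$ with $E\in\{1,3/2,2\}$. By \eqref{action}, the functional
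$$\mathcal I(U)=\int_0^\pi\Big(\frac{U'^2}2-W(U)\Big)$$
satisfies $\mathcal I(U_E)=\eps G(E)$. Finally $U_1=\sqrt2\,\sin$, and $U_2\to2\sin$ in $C^1$ as $\eps\to0$. Hence $U_1<U_2$ in $(0,\pi)$ for small $\eps$.

\subsection{A monotone heteroclinic solution}

\begin{lem}\label{hetero}
For small $\eps$, there is a smooth solution of $\Delta u+W'(u)=0$ in $\R\times[0,\pi]$, symmetric about $x_2=\pi/2$, such that $U_1\le u\le U_2$, $\partial_1u>0$ for $0<x_2<\pi$, and
\begin{equation}\label{ham}
\frac12\int_0^\pi(\partial_1u)^2\,dx_2=\mathcal I(u(x_1,\cdot))\qquad\text{for all }x_1\in\R .
\end{equation}
\end{lem}

\begin{proof}
In $(-\ell,\ell)\times(0,\pi)$, we prescribe the values $U_1$ on the left side, $U_2$ on the right side and $0$ on the horizontal sides. With these data, we solve $-\Delta u^{k+1}=W'(u^k)$, starting from $u^0=U_1(x_2)$. Since $W'$ is increasing on $[0,A(2)]$, the maximum principle gives $U_1\le u^k\le u^{k+1}\le U_2$. Applied inductively to $u^k(x_1+\tau,x_2)-u^k(x_1,x_2)$ with $\tau>0$, it also shows that each $u^k$ is nondecreasing in $x_1$.

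The limit $u_\ell$ is a solution which is symmetric and nondecreasing in $x_1$. After odd periodic extension in $x_2$, it solves a problem on a cylinder with smooth data. Its derivatives are therefore bounded up to the boundary, uniformly in $\ell\ge1$.

Fix $a_0\in(A(1),A(2))\setminus\{A(3/2)\}$, and translate $u_\ell$ in $x_1$ so that $u_\ell(0,\pi/2)=a_0$. Along a sequence $\ell\to\infty$, we obtain a solution $u$ in a strip or a half-strip. At each infinite end, $u$ converges in $C^2$ to one of the $U_E$, by monotonicity. Differentiation in $x_1$ shows that
$$H=\mathcal I(u(x_1,\cdot))-\frac12\int_0^\pi(\partial_1u)^2\,dx_2$$
is constant, as in \cite{DR}. Its value at an infinite end is $\eps G(E)\ge0$.

At a finite end, $u$ would equal $U_1$ or $U_2$, so that $H=-\frac12\int_0^\pi(\partial_1u)^2dx_2$. Then $\partial_1u$ would vanish on that side, and Hopf's lemma would give $u\equiv U_1$ or $u\equiv U_2$. This contradicts $u(0,\pi/2)=a_0$.

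Both ends are thus infinite. The limits $U_{E_\pm}$ satisfy $A(E_-)<a_0<A(E_+)$ and $G(E_-)=G(E_+)$. Therefore $E_-=1$, $E_+=2$ and $H=0$. The strong maximum principle gives $\partial_1u>0$.
\end{proof}

\subsection{Lower bound for the speed}

Set $\psi=\partial_1u$, $a(x_1)=u(x_1,\pi/2)$ and $E(x_1)=W(a(x_1))\in(1,2)$. In what follows, $o(1)$ refers to the limit $\eps\to0$ and is uniform in $x$. We first claim that
\begin{equation}\label{profile}
\sup_{s\in\R}\Big\|\frac{\psi(s+\cdot,\cdot)}{a'(s)}-\sin x_2\Big\|_{C^1([-1,1]\times[0,\pi])}=o(1).
\end{equation}
Indeed, $\psi$ is a positive solution of $\Delta\psi+W''(u)\psi=0$ vanishing on the boundary of the strip, and $W''(u)=1+o(1)$. The Harnack inequality up to the boundary \cite{BCN96} gives $\psi\le C_\ell\,\psi(s,\pi/2)$ on $[s-\ell,s+\ell]\times[0,\pi]$, for every $\ell$.

Along any sequences $\eps_j\to0$ and $s_j\in\R$, a subsequence of the normalized translates thus converges in $C^1_{\rm loc}$, up to the boundary. The limit $\psi_\infty\ge0$ solves $\Delta\psi_\infty+\psi_\infty=0$, vanishes on the boundary, and equals $1$ at $(0,\pi/2)$. Its coefficients $c_k(x_1)=\int_0^\pi\psi_\infty\sin(kx_2)\,dx_2$ satisfy $c_k''=(k^2-1)c_k$ and $|c_k|\le kc_1$. So $c_1$ is affine and nonnegative, hence constant, and $c_k=0$ for $k\ge2$. Thus $\psi_\infty=\sin x_2$, which proves \eqref{profile}.

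Now fix $x_1$, and let $U=u(x_1,\cdot)$ and $\eta=\max_{x_2}|\partial_1^2u(x_1,x_2)|$. By \eqref{profile}, $\eta=o(1)\,a'$. Since $a'$ is bounded independently of $\eps$ by elliptic estimates, $\eta=o(1)$. We have $|U''+W'(U)|\le\eta$, $U(\pi/2)=a$ and $U'(\pi/2)=0$. Hence
\begin{equation}\label{sine}
U=a\sin x_2+o(1)\quad\text{in }C^2([0,\pi]),
\end{equation}
and in particular $U'>0$ on $[0,\pi/2)$.

Set $\omega=\sqrt{2(E-W(U))}$. Multiplying the equation for $U$ by $U'$ and integrating gives $|U'^2-\omega^2|\le2\eta(a-U)$ on $[0,\pi/2]$. By convexity of $W$, we also have $\omega^2\ge2(a-U)W(a)/a$. Therefore $|U'-\omega|\le C\eta$ on $[0,\pi/2]$, and \eqref{action} yields
$$\mathcal I(U)=\int_0^{\pi/2}(U'-\omega)^2+2\int_0^{\pi/2}\omega\,U'-\pi E=\eps\,G(E)+O(\eta^2).$$
Together with \eqref{ham} and \eqref{profile}, this gives
\begin{equation}\label{speed}
\Big(\frac\pi4+o(1)\Big)\,a'(x_1)^2=\eps\,G(E(x_1)).
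\end{equation}

Write $E(x_1)=E_0(\xi(x_1))$, and translate $u$ so that $\xi(0)=0$. Then $G(E)=g(\xi)^2$ and $g(\xi)\,\xi'=W'(a)\,a'$. So \eqref{speed} implies $0<\xi'\le C\sqrt\eps$. We now fix $\eps$ small enough. Then $|\xi(x_1)|\le|x_1|$, and \eqref{speed} gives
$$a'(x_1)\ge\sqrt\eps\,g(\xi(x_1))\ge\sqrt\eps\,g(x_1)\ge c\sqrt\eps\,h(|x_1|).$$
Where $\sin x_2\ge1/2$, we have $\partial_1u\ge a'/4$ by \eqref{profile}. Elsewhere in the strip, $|\partial_2u|\ge1$ by \eqref{sine}, because $a\ge\sqrt2$. Since $h$ is bounded, there is $\kappa>0$ such that $|\nabla u|\ge\kappa\,h(|x_1|)$ in the strip.

Extend $u$ to $\R^2$ as an odd and $2\pi$-periodic function of $x_2$. It is a smooth solution of $\Delta u+W'(u)=0$ with bounded gradient. Then
$$v=\kappa^{-1}\nabla^\perp u,\qquad p=-\kappa^{-2}\Big(W(u)+\frac{|\nabla u|^2}2\Big)$$
is a bounded smooth solution of \eqref{euler}, and $|v(x)|\ge h(|x_1|)\ge h(|x|)$. This flow is horizontal on the line $x_2=0$ and vertical on the line $x_2=\pi/2$, so it is not a shear flow. Theorem~\ref{th2} is proved.\qed

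\end{document}
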